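\documentclass[a4paper,11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Global existence and finite time blow-up for diffusion systems with chemical equilibrium on the boundary}
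\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer the question of global strong solvability for the fast sorption, fast surface chemistry model of heterogeneous catalysis, left open by Augner and Bothe. The model consists of heat equations coupled by mass action equilibria and flux balances on the boundary. If the ratio of the diffusivities is below a constant depending only on the dimension, solutions are global for every reaction network and all admissible data. For every sufficiently large ratio and in every dimension $n\ge2$, there is a network of reactions $A+B\rightleftharpoons C+D$ for which a smooth solution becomes discontinuous in finite time, while staying bounded and uniformly positive.
\end{abstract}

\section{Introduction}
\subsection{Problem setting}
We consider $N$ chemical species that diffuse in a reactor and react instantaneously on its catalytic wall. The reactor is a bounded domain $\Omega\subset\R^n$ with smooth boundary and outer normal $\nu$. The concentrations $c=(c_1,\dots,c_N)$ solve
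\begin{equation}\label{bulk}
\pa_tc_i=d_i\Delta c_i\quad\text{in }\Omega\times(0,T),\qquad c(\cdot,0)=c^{\rm in},
\end{equation}
with constant diffusivities $d_i>0$. The reactions on the wall are reversible, and their stoichiometric vectors span a subspace $S\subset\R^N$. We assume detailed balance:
\begin{itemize}
\item[(H1)] all reactions are in mass action equilibrium at some $c^*\in(0,\infty)^N$.
\end{itemize}
This is automatic if the stoichiometric vectors are linearly independent. The set of positive equilibria is then
\[
\cE:=\{b\in(0,\infty)^N:\ \log b-\log c^*\in S^\perp\},
\]
and the boundary conditions are
\begin{equation}\label{BC}
c\in\cE\qquad\text{and}\qquad(d_i\pa_\nu c_i)_{i}\in S\qquad\text{on }\pa\Omega\times(0,T).
\end{equation}
For $A_1+A_2\rightleftharpoons A_3$ they read $c_3=Kc_1c_2$ and $d_1\pa_\nu c_1=d_2\pa_\nu c_2=-d_3\pa_\nu c_3$. The data are subject to
\begin{itemize}
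\item[(H2)] $c^{\rm in}\in W_p^{2-2/p}(\Omega)^N$ for some $p>n+2$, and $c^{\rm in}$ is positive on $\bar\Omega$ and satisfies \eqref{BC}.
\end{itemize}

Augner and Bothe derived this model in \cite{AB1}. In \cite{AB1,AB2} they proved local well-posedness, blow-up criteria and a priori bounds, and left the global existence of strong solutions open. To our knowledge, neither a global result for general networks and large data nor a counterexample was known.

We show that the answer depends on the ratio $\max_id_i/\min_id_i$. Below a threshold $\kappa_n>1$, every solution is global. The threshold does not depend on the number of species, the order of the reactions, the domain or the data. For large ratios, solutions can blow up.

Both results rest on the fact that the boundary produces no entropy: the chemical potentials lie in $S^\perp$ and the fluxes in $S$. For global existence, we take the entropy relative to the value of the solution itself at a boundary point, and extend its boundary values as solutions of the heat equation. Hopf's lemma then bounds this entropy by its dissipation, with a constant that does not depend on the chemistry. For blow-up, we first study two vector-valued heat equations coupled by
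\begin{equation}\label{trans}
\nabla h_1(u_1)=\nabla h_2(u_2),\qquad d_1\pa_\nu u_1+d_2\pa_\nu u_2=0,
\end{equation}
with entropy $h_1(u_1)+h_2(u_2)$. Entropies whose partial derivatives agree exactly on the equilibria of a fast exchange are used for limits in the bulk by Brocchieri, Corrias, Dietert and Kim \cite{BCDK}; see \cite{BPR} for mass action. Here the convex functions $h_j$ are unknowns. We obtain them, together with a singular solution, from the Hahn--Banach theorem, and then approximate them by free energies of reaction networks. Fitting a convex function to a singular map is a technique of \cite{SY,MS}, and \cite{Mooney} has a parabolic counterpart.

Section~\ref{sec:main} contains the precise statements. Global existence is proved in Section~\ref{sec:global} and blow-up in Section~\ref{sec:blow}, with one linear result postponed to Appendix~\ref{app}. Section~\ref{sec:disc} compares the results with earlier work and lists what remains open.

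\subsection{Formal derivation of the boundary conditions}
We summarise the derivation of \cite{AB1}, which is not used in the proofs. Let $\vartheta_i$ be the fraction of the sites of the wall occupied by species $i$, and $\vartheta_0=1-\sum_i\vartheta_i$. Without surface diffusion, Langmuir kinetics give
\[
-d_i\pa_\nu c_i=\frac1\tau\big(k_i^{\rm ad}c_i\vartheta_0-k_i^{\rm de}\vartheta_i\big),\qquad
\tau'\pa_t\vartheta_i=-d_i\pa_\nu c_i+\frac1\tau\,r_i(\vartheta),
\]
where $r(\vartheta)\in S$ is the mass action rate on the wall. Let $\tau,\tau'\to0$. The first equation makes $\vartheta_i/\vartheta_0$ proportional to $c_i$, so that the equilibrium of the surface reactions becomes $c\in\cE$. The projection of the second equation on $S^\perp$ becomes the flux condition in \eqref{BC}.

\section{Statement of the main results}\label{sec:main}

\begin{defn}
A \textbf{strong solution} of \eqref{bulk}--\eqref{BC} on $[0,T)$ is a solution that is positive on $\bar\Omega\times[0,T)$ and belongs to $W^{2,1}_p(\Omega\times(0,T'))^N$ for all $T'<T$.
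\end{defn}

By \cite[Section 4]{AB2}, under (H1) and (H2) there is a unique strong solution on a maximal interval $[0,T^*)$, with $T^*>0$.

\begin{thm}\label{thm:global}
For every $n\ge2$ there is $\kappa_n>1$, depending only on $n$, with the following property. If (H1) and (H2) hold and $\max_id_i\le\kappa_n\min_id_i$, then $T^*=\infty$, and $c$ is smooth and positive on $\bar\Omega\times(0,\infty)$.
\end{thm}

\begin{thm}\label{thm:blow}
For every $n\ge2$ there is $K_n<\infty$ with the following property. Let $d''/d'>K_n$. There is a finite network of reactions of the form $A+B\rightleftharpoons C+D$, satisfying (H1) and with all $d_i\in\{d',d''\}$, such that for every smooth bounded domain $\Omega\subset\R^n$ and every $x_0\in\pa\Omega$, some $c^{\rm in}\in C^\infty(\bar\Omega)^N$ satisfying (H2) has $T^*<\infty$. Moreover, for some $C>0$,
\[
C^{-1}\le c_i\le1,\qquad C^{-1}\le\sqrt{T^*-t}\;\|\nabla c(t)\|_{L^\infty(\Omega)}\le C\qquad(0\le t<T^*).
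\]
The solution is smooth on $\bar\Omega\times[0,T^*]\setminus\{(x_0,T^*)\}$, and $c(x,T^*)$ has no limit as $x\to x_0$.
\end{thm}

For $n=1$ all solutions are global, see Remark~\ref{rem:1d}.

We shall use classical linear theory. Let $D=\diag(d_i)$, let $\Pi$ be the orthogonal projection on $S$, and let $B(x,t)$ be smooth, symmetric positive definite matrices commuting with $D$. Set
\begin{equation}\label{L}
\cL v:=\big(\pa_tv-D\Delta v,\ (I-\Pi)D\pa_\nu v|_{\pa\Omega},\ \Pi Bv|_{\pa\Omega}\big).
\end{equation}
This operator satisfies the complementing condition. Indeed, a decaying half-space mode with trace $ae^{\lambda t+i\xi\cdot x}$, $\operatorname{Re}\lambda\ge0$, $(\lambda,\xi)\neq0$, has flux amplitude $Za$, where $Z=\diag\sqrt{d_i(\lambda+d_i|\xi|^2)}$ has entries of positive real part. If $Za\in S$ and $Ba\in S^\perp$, then $\bar a\cdot BZa=0$, so $a=0$. Writing $C^{s}$ for the parabolic H\"older classes, we therefore have the following facts \cite{Sol}, \cite[Chapter VII]{LSU}.
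\begin{itemize}
\item[(L1)] The $C^{5/2}$ norm of $v$ on a backward cylinder is bounded by $\sup|v|$ and the $C^{1/2}\times C^{3/2}\times C^{5/2}$ norm of $\cL v$ on the doubled cylinder. Analogous estimates hold in $W^{2,1}_p$ and in higher norms.
\item[(L2)] For data vanishing near the initial time, $\cL v=Y$ has a unique solution with zero initial value. Its $C^{5/2}$ bound depends on the coefficients, the length of the time interval and the local regularity of $\pa\Omega$, but not on the size of $\Omega$.
\end{itemize}
By (L1) applied to tangential and time difference quotients, $W^{2,1}_p$ solutions of the nonlinear problems in this paper are smooth after the initial time.

\section{Proof of the global existence Theorem}\label{sec:global}
Suppose that $T:=T^*<\infty$. After shifting and rescaling time, $c$ is smooth on $\bar\Omega\times[0,T)$ and $1\le d_i\le1+\sigma$, where $\sigma\in(0,1/10)$ will be chosen in terms of $n$. Constants $C_n$ and $\gamma_n$ depend only on $n$. Constants $C$ and the small numbers $r_0,r_1,s_0$ may depend on everything except the points and scales under consideration. We write $\Omega_r(x)=\Omega\cap B_r(x)$.

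\subsection{A priori estimates}
Let $\eta(a|b)=a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$. For $b\in\cE$, let $E_i^b$ solve $\pa_tE_i^b=d_i\Delta E_i^b$ with the same initial and boundary values as $\eta(c_i|b_i)$. The latter function is a subsolution, so
\begin{equation}\label{W}
W^b:=\sum_iE_i^b\ \ge\ |\sqrt c-\sqrt b\,|^2 .
\end{equation}
Since $E_i^b-E_i^{b'}=c_i\log(b_i'/b_i)+b_i-b_i'$, the conditions \eqref{BC} show that the dissipation
\[
\cD:=-\sum_id_i\pa_\nu E_i^b\qquad\text{on }\pa\Omega\times(0,T)
\]
does not depend on $b$. At a boundary point $z=(x,t)$ we may take $b=c(z)$. Then each $E_i^b$ is nonnegative and vanishes at $z$, so that
\begin{equation}\label{D}
\cD(z)=\sum_id_i\big|\pa_\nu E_i^{c(z)}(z)\big|\ge0 .
\end{equation}
For every $b\in\cE$ and every smooth $\varphi$ with $\pa_\nu\varphi=0$,
\begin{equation}\label{identity}
\frac d{dt}\int_\Omega\varphi W^b+\int_{\pa\Omega}\varphi\,\cD=\sum_i\int_\Omega(\pa_t\varphi+d_i\Delta\varphi)E_i^b .
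\end{equation}
In particular $\int_\Omega W^b$ is nonincreasing.

\begin{lem}\label{lem:hopf}
There is $r_0>0$ such that, for $z=(x,t)\in\pa\Omega\times[T/2,T)$, $0<s\le r_0^2$ and $r\ge\sqrt s$,
\[
\int_{\Omega_r(x)}W^{c(z)}(\cdot,t-s)\le(C_n+Cr)\,r^{n+1}\,\cD(z).
\]
\end{lem}
\begin{proof}
We start with a form of Hopf's lemma. Let $O$ be a smooth bounded domain, $1\le d\le2$ and $0<\lambda<\tau$. If $E\ge0$ solves $\pa_tE=d\Delta E$ on $\bar O\times[-\tau,0]$ and $E(x,0)=0$ at some $x\in\pa O$, then
\begin{equation}\label{hopf}
\int_{-\tau}^{-\lambda}\!\int_OE\le C(O,\tau,\lambda)\,|\pa_\nu E(x,0)| .
\end{equation}
To see this, let $k$ be the inner normal derivative at $(x,0)$ of the Dirichlet heat kernel of $O$. It is a positive solution of the backward equation vanishing on $\pa O$, so $k\ge C^{-1}\dist(\cdot,\pa O)$ on $[-\tau,-\lambda]$. Discarding the boundary values of $E$ after time $-\lambda$, we get
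\[
|\pa_\nu E(x,0)|\ge\int_O(kE)(\cdot,-\lambda)=\int_O(kE)(\cdot,-\tau)+d\int_{-\tau}^{-\lambda}\!\int_{\pa O}|\pa_\nu k|\,E .
\]
Testing the equation for $E$ with the solution of $-\Delta\zeta=1$, $\zeta|_{\pa O}=0$, bounds the left side of \eqref{hopf} by a multiple of the last two terms. The constant is uniform under $C^3$-small deformations of $O$.

Write $W=W^{c(z)}$. By \eqref{hopf} with $O=\Omega$, \eqref{D} and the monotonicity of $\int_\Omega W$,
\begin{equation}\label{globalhopf}
\int_\Omega W(\cdot,t')\le C\,\cD(z)\qquad\text{for }t'\ge t-T/8 .
\end{equation}
Choose $r_0$, with $4r_0^2\le T/8$, so small that two properties hold for $r\le r_0$. First, there is a domain between $\Omega_{2r}(x)$ and $\Omega$ which, after a rigid motion and a dilation by $1/r$, is $C^3$-close to a fixed domain depending only on $n$. Second, there is a cut-off $0\le\varphi\le1$, equal to $1$ on $\Omega_r(x)$ and to $0$ outside $\Omega_{2r}(x)$, with $\pa_\nu\varphi=0$ and $|\Delta\varphi|\le C_nr^{-2}$.

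Set $A(r)=r^{-n-1}\sup_{t-r^2\le t'\le t}\int_{\Omega_r(x)}W(\cdot,t')$ and let $\lambda\le1/2$. Integrate \eqref{identity} from $t''$ to $t'$, and average over $t''\in[t'-2\lambda r^2,t'-\lambda r^2]$. The rescaled inequality \eqref{hopf} and \eqref{D} give
\[
A(r)\le C(n,\lambda)\,\cD(z)+C_n\lambda A(2r)\qquad(r\le r_0).
\]
Fix $\lambda$ with $C_n\lambda\le1/2$ and iterate until the radius exceeds $r_0$, where \eqref{globalhopf} applies. This gives $A(r)\le(C_n+Cr)\cD(z)$. For $r>r_0$ the claim follows from \eqref{globalhopf}.
\end{proof}

We localise with backward Gaussians, as in the monotonicity formula of \cite{Struwe}. Fix $z_0=(x_0,t_0)$ with $x_0\in\pa\Omega$ and $3T/4\le t_0\le T$. Let $\Psi$ be boundary normal coordinates centred at $x_0$ and isometric at $x_0$. Put $q=F(|\Psi|^2)$, where $F$ is smooth, concave, equal to the identity near $0$ and constant beyond a small value, and extend $q$ by that constant. If this value is small enough, then $\pa_\nu q=0$, $q>0$ away from $x_0$, and $|\nabla q|^2\le4(1+\sigma)q$ in $\Omega$. On a small set $\Omega_{r_1}(x_0)$ we also have
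\[
|\nabla q|^2\ge4(1-\sigma)q,\qquad|\Delta q-2n|\le\sigma,\qquad\tfrac12|x-x_0|^2\le q\le2|x-x_0|^2 .
\]
With $s=t_0-t$, the function $G=s^{-n/2}e^{-q/(4as)}$ satisfies
\[
\frac{\pa_tG+d_i\Delta G}{G}=\frac1s\Big(\frac n2-\frac{d_i\Delta q}{4a}\Big)+\frac1{4as^2}\Big(\frac{d_i|\nabla q|^2}{4a}-q\Big).
\]
Let $G_+$ correspond to $a=1+4\sigma$ and $G_-$ to $a=1-\sigma$. For $s\le s_0$, uniformly in $z_0$, we obtain
\begin{equation}\label{gauss}
\pa_tG_++d_i\Delta G_+\le\frac\kappa sG_+,\qquad\pa_tG_-+d_i\Delta G_-\ge-\frac\kappa sG_--Ce^{-1/(Cs)},\qquad\kappa:=C_n\sigma .
\end{equation}
Outside $\Omega_{r_1}(x_0)$, the first inequality holds because the term of order $s^{-2}$ is strictly negative, and the second because $G_-$ is exponentially small.

\begin{lem}\label{lem:holder}
There are $\alpha\in(0,1)$ and $\sigma>0$, depending only on $n$, such that $\kappa<\alpha/2$ and $c$ extends to a function in $C^{\alpha}(\bar\Omega\times[0,T])$.
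\end{lem}
\begin{proof}
Let $t_0<T$ and $w(s)=\inf_{b\in\cE}\int_\Omega(G_+W^b)(\cdot,t_0-s)$. By \eqref{identity} and \eqref{gauss}, with the integrating factor $s^\kappa$,
\begin{equation}\label{mono}
w(s/4)+\int_{t_0-s}^{t_0-s/4}\!\int_{\pa\Omega}G_+\cD\le4^\kappa w(s).
\end{equation}
Consider boundary points $z=(x,t)$ with $|x-x_0|\le\sqrt s$ and $s/4\le t_0-t\le s/2$. Take $b=c(z)$ in the definition of $w(s)$ and sum Lemma~\ref{lem:hopf} over dyadic annuli around $x$. After decreasing $s_0$, this gives $w(s)\le C_n\sqrt s\,\cD(z)$. These points $z$ fill a set of measure at least $C_n^{-1}s^{(n+1)/2}$, on which $G_+\ge C_n^{-1}s^{-n/2}$. Hence the integral in \eqref{mono} is at least $\gamma_nw(s)$, with $0<\gamma_n<1$.

Define $\alpha$ by $4^{-\alpha}=1-\gamma_n/2$, and fix $\sigma$ so that $4^\kappa\le1+\gamma_n/2$ and $\kappa<\alpha/2$. Then $w(s/4)\le4^{-\alpha}w(s)$. The choice $b=c^*$ bounds $w$ on $[s_0/4,s_0]$, so $w(s)\le Cs^\alpha$ for $s\le s_0$, uniformly in $z_0$.

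Choose $b_s\in\cE$ for which the integral defining $w(s)$ is at most $Cs^\alpha$. By \eqref{identity} and \eqref{gauss}, the same bound with the same $b_s$ holds at time $t_0-s/4$, up to a factor $4^\kappa$. Thus \eqref{W} gives $|\sqrt{b_s}-\sqrt{b_{s/4}}|\le Cs^{\alpha/2}$. Since $c$ is continuous at $z_0$, we have $b_s\to c(z_0)$, and therefore
\[
s^{-n/2}\int_{\Omega_{2\sqrt s}(x_0)}\big|\sqrt{c(\cdot,t_0-s)}-\sqrt{c(z_0)}\,\big|^2\le Cs^\alpha .
\]
Two boundary points at parabolic distance $r$ can be compared through a common time slice, $r^2$ before the earlier one. So $\sqrt c$, and hence $c$, is uniformly $C^\alpha$ on $\pa\Omega\times[3T/4,T)$. Boundary regularity for the Dirichlet problem of the heat equation concludes the proof.
\end{proof}

\begin{lem}\label{lem:pos}
The extension is positive on $\bar\Omega\times[0,T]$.
\end{lem}
\begin{proof}
Otherwise, by the minimum principle, some component vanishes at a point $z_0=(x_0,T)$ with $x_0\in\pa\Omega$. Let $e\in S^\perp$ be a limit point, as $t\to T$, of the unit vectors in the direction of $\log c^*-\log c(x_0,t)$. Since $c$ is bounded, $e_i\ge0$ for all $i$, and $e_i>0$ only if $c_i(z_0)=0$. By Lemma~\ref{lem:holder},
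\[
y(s):=\int_\Omega(G_-\,e\cdot c)(\cdot,T-s)\le Cs^{\alpha/2}.
\]
The flux condition and \eqref{gauss} give $(s^{-\kappa}y)'\le Ce^{-1/(Cs)}$. As $\kappa<\alpha/2$, integration from $s=0$ shows that $y(s)\le Ce^{-1/(Cs)}$. But comparison with the first Dirichlet eigenfunction gives $c_i\ge C^{-1}\dist(\cdot,\pa\Omega)$, so $y(s)\ge C^{-1}\sqrt s$. This is a contradiction.
\end{proof}

\subsection{End of the proof of global existence}\label{sec:end1}
\begin{proof}[End of the proof of Theorem~\ref{thm:global}]
Set $\kappa_n=1+\sigma$. From now on we use only that $c$ is continuous and positive up to time $T$. Near a boundary point $z_0=(x_0,T)$, the function $v=c-c(z_0)$ solves $\cL v=(0,0,\mathcal N(v))$, where $B=\diag(1/c_i(z_0))$ and $\mathcal N$ is smooth and vanishes to second order at $0$. The tame product and composition estimates give $\|\mathcal N(v)\|_{C^{5/2}}\le C\sup|v|\,\|v\|_{C^{5/2}}$ on cylinders rescaled to unit size. By (L1), the top order seminorms satisfy
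\[
r^{5/2}[v]_{5/2,Q_{r/2}}\le C\sup_{Q_r}|v|\;r^{5/2}[v]_{5/2,Q_r}+C
\]
for all small cylinders $Q_r$ near $z_0$, truncated at any time $T'<T$. The factor $\sup|v|$ is as small as we wish near $z_0$. The absorption lemma of \cite{Simon} then bounds $v$ in $C^{5/2}$ near $z_0$, independently of $T'$. Hence $c(\cdot,T)$ satisfies (H2), and the solution continues beyond $T$. This contradicts $T=T^*$.
\end{proof}

\begin{remark}\label{rem:1d}
If $\Omega=(0,1)$, then $T^*=\infty$ for all diffusivities. Suppose that $T=T^*<\infty$. For $e\in S^\perp$, the function $V_e(y,t)=\sum_ie_i\sqrt{d_i}\,c_i(\sqrt{d_i}\,y,t)$ solves the heat equation with $\pa_yV_e(0,t)=0$. It is bounded in $L^1$ by \eqref{W} and \eqref{identity}, hence smooth near $y=0$ up to time $T$. If $\log c(0,t)$ were unbounded, take a limit direction $e$ as in Lemma~\ref{lem:pos}. Along a sequence of times, either $V_e(0,t)\to-\infty$, or $e\ge0$ and $V_e(0,t)\to0$. The first contradicts smoothness and the second the strong maximum principle. So any two limit points $b,b'$ of $c(0,t)$ lie in $\cE$ and satisfy $\sum_ie_i\sqrt{d_i}(b_i-b_i')=0$ for all $e\in S^\perp$. The choice $e=\log b-\log b'$ gives $b=b'$. The same holds at $x=1$, and the argument above applies.
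\end{remark}

\section{Proof of the blow-up Theorem}\label{sec:blow}
We rescale time so that the two diffusivities are $d_1=\e$ and $d_2=1$; the index $j=1,2$ now labels two families of species. Let
\[
\cQ=\big(\overline{\R^n_+}\times(-\infty,0]\big)\setminus\{0\},\qquad\Sigma=\cQ\cap\{x_n=0\},\qquad\rho=\sqrt{|x|^2-t},\qquad\delta(x,t)=(2x,4t).
\]
We construct a nonconstant solution on $\cQ$ that is invariant under $\delta$, and then transplant it to $\Omega$.

\subsection{The boundary operators}
In this subsection and the next, $x\in\R^{n-1}$. The quotient $M=\Sigma/\delta^{\mathbb Z}$ is a compact manifold with boundary $\{t=0\}$. We call $\{x=0\}$ the axis. Let $\cH_\beta$ be the space of smooth functions on $\Sigma$ with $E\circ\delta=2^\beta E$, with the $C^\infty$ topology, so that $\cH_0=C^\infty(M)$. For $0\le d\le1$, put $P_s^dE(x,t)=(e^{ds\Delta}E)(x,t-s)$ and
\begin{gather*}
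\Lambda_dE=\frac1{2\sqrt\pi}\int_0^\infty(E-P_s^dE)\frac{ds}{s^{3/2}},\\
I_dr=\frac1{\sqrt\pi}\int_0^\infty\big(P_s^dr-\mathbf 1_{s>1}P_s^dr(0)\big)\frac{ds}{\sqrt s},\qquad
\omega_d(r)=\frac1{\sqrt\pi}\int_{1/4}^1P_s^dr(0)\frac{ds}{\sqrt s}.
\end{gather*}
Thus $\Lambda_d=(\pa_t-d\Delta)^{1/2}$. The operator $\Lambda_0$ acts on each line $x=\text{const}$ separately. For $d>0$, the bounded solution of $\pa_tU=d\Delta U$ in $\cQ$ with trace $E\in\cH_0$ is
\begin{equation}\label{ext}
U=\int_0^\infty P_s^dE\;\frac{x_ne^{-x_n^2/(4ds)}}{\sqrt{4\pi d}\,s^{3/2}}\,ds,\qquad\text{and}\qquad d\,\pa_\nu U=\sqrt d\,\Lambda_dE .
\end{equation}
It is smooth on $\cQ$ and $\delta$-invariant.

\begin{lem}\label{lem:op}
\begin{itemize}
\item[(i)] $\Lambda_d:\cH_0\to\cH_{-1}$ is continuous, and $\Lambda_dE\to\Lambda_0E$ as $d\to0$.
\item[(ii)] $I_d$ maps $\{r\in\cH_{-1}:\omega_d(r)=0\}$ continuously into $\cH_0$, and $\Lambda_dI_dr=r$ there.
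\item[(iii)] Let $r_k\in\cH_{-1}$ vanish on a fixed neighbourhood of $z$, with $\rho r_k$ uniformly bounded and $r_k\to0$ a.e. Then $\omega_1(r_k)\to0$, and $I_1r_k\to0$ locally uniformly on $\Sigma$ and in $C^2$ near $z$.
\end{itemize}
\end{lem}
\begin{proof}
We have $\rho(x,t)^2+s\le C(1+|w|^2)\,\rho(x-\sqrt{ds}\,w,t-s)^2$. Averaging over Gaussian $w$ shows that $|r|\le\rho^{-a}$, $a\ge0$, implies $|P_s^dr|\le C_a(\rho^2+s)^{-a/2}$, uniformly in $d$. Derivatives commute with $P^d_s$, and $\pa_sP_s^d=P_s^d(d\Delta-\pa_t)$. So (i) follows by dominated convergence.

Likewise $|P_s^dr(z)-P_s^dr(0)|\le C\rho(z)/s$ for $s\ge\rho(z)^2$, so $I_dr$ is smooth and depends continuously on $r$. A change of variables gives $I_dr\circ\delta=I_dr-\omega_d(r)$. By Fubini's theorem we have Marchaud's identity
\[
\frac1{2\sqrt\pi}\int_\tau^\infty(I_dr-P_s^dI_dr)\frac{ds}{s^{3/2}}=\int_0^\infty P_s^dr\;\frac{\sqrt s-\sqrt{(s-\tau)_+}}{\pi s\sqrt\tau}\,ds .
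\]
The last kernel is a probability density concentrating at $0$ as $\tau\to0$, which proves (ii).

For (iii), use the Gaussian kernel of $P^1_s$. Locally in $\Sigma$, the parts $s<\tau$ and $s>1/\tau$ of $I_1r_k$ are $O(\sqrt\tau)$ uniformly in $k$. The remaining part and $\omega_1(r_k)$ tend to zero by dominated convergence. Near $z$, derivatives fall on the kernel away from its pole, and dominated convergence applies again.
\end{proof}

For $E=(E_1,E_2)\in\cH_0^2$ define
\[
\cA_\e E=\Lambda_\e E_1+\Lambda_1E_2,\qquad\cV_\e=\ker\cA_\e .
\]
Let $y=x/\rho$ and $\theta=1-|y|^2$. Off the axis $\theta$ is strictly decreasing in $t$, so $\Lambda_0\theta<0$ there, while $\Lambda_0\theta=0$ on the axis. Hence $\omega_1(\Lambda_\e\theta)<0$ for small $\e\ge0$, and $\cA_\e$ has the right inverse
\[
J_\e r=\big(a\theta,\ I_1(r-a\Lambda_\e\theta)\big),\qquad a=\omega_1(r)/\omega_1(\Lambda_\e\theta).
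\]
In particular,
\begin{equation}\label{approx}
\text{every }V\in\cV_0\text{ is the limit, as }\e\to0,\text{ of }V-J_\e\cA_\e V\in\cV_\e .
\end{equation}
The next lemma provides the future values of the entropies $h_1,h_2$ along the solution.

\begin{lem}\label{lem:H}
There is $H\in\cH_0^2$ such that $\cA_0H<0$ on $\Sigma$, and each $H_j$ attains its minimum exactly on the axis.
\end{lem}
\begin{proof}
We take $H_1=\theta-2e^{-|y|^2/\lambda^2}$ and $H_2=a_0|y|^2+a_1F$, with $F=\sqrt{a_2^2+|y|^2}$. The statement on the minima holds for all positive $a_0,a_1,a_2$ and $\lambda\le1$.

Since $\Lambda_1|y|^2<0$ on the axis, $g_0=\Lambda_0\theta+a_0\Lambda_1|y|^2$ is negative everywhere for small $a_0$. By convexity, $\Lambda_1F\le|\Lambda_1y|$ for all $a_2$. So we can fix $a_1$ such that $g_1=g_0+a_1\Lambda_1F<0$ for all $a_2$.

Next, $|\pa_te^{-|y|^2/\lambda^2}|\le\rho^{-2}$. Thus $\rho\,|\Lambda_0e^{-|y|^2/\lambda^2}|$ is bounded by a constant $C_0$ independent of $\lambda$, and it tends to zero locally uniformly off the axis as $\lambda\to0$. On the axis, $P^1_s|y|$ is of order $\sqrt s$ for small $s$, so $\rho\Lambda_1F\to-\infty$ there as $a_2\to0$. Fix $a_2$ with $\rho g_1<-2C_0$ on the axis, and hence near it. Then take $\lambda$ small.
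\end{proof}

\subsection{A duality argument}
Fix an embedding $\iota$ of $M$ in a Euclidean space. For $z\in M$, let
\[
\cC(z)=\big\{E\in\cH_0:\ dE(z)=0\ \text{ and }\ E-E(z)\ge a|\iota-\iota(z)|^2\text{ for some }a>0\big\}.
\]
These cones are stable in the following sense. If $E\in\cC(z)$, $E'$ is $C^2$-close to $E$, $z'$ is close to $z$ and $dE'(z')=0$, then $E'\in\cC(z')$, with a uniform constant $a$.

Call a linear functional $\ell$ on $\cH_0$ \emph{positive at $z$} if $\ell\ge0$ on $\cC(z)$. Such a functional vanishes on constants, and $\ell(E)\ge0$ whenever $E\ge E(z)$ and $dE(z)=0$. Subtracting a linear function of $\iota$ and comparing with $|\iota-\iota(z)|^2$, we get for each neighbourhood $O$ of $z$
\begin{equation}\label{order2}
|\ell(E)|\le C_O\big(|\ell(\iota)|+|\ell(|\iota|^2)|\big)\big(\|E\|_{C^0(M)}+\|E\|_{C^2(O)}\big).
\end{equation}
Here $C^2$ has its ordinary meaning, and for $O=M$ the constant does not depend on $z$.

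\begin{lem}\label{lem:dual}
The following holds for all sufficiently small $\e\ge0$. Let $\ell_1,\ell_2$ be positive at the same point $z_0\in M$, and let $\ell(E)=\ell_1(E_1)+\ell_2(E_2)$. If $\ell=0$ on $\cV_\e$ and $\ell(H)\le0$, then $\ell=0$.
\end{lem}
\begin{proof}
The first three steps treat $\e=0$. Put $\psi=\ell\circ J_0$. Then $\ell=\psi\circ\cA_0$, that is,
\[
\ell_1=\psi\circ\Lambda_0,\qquad\ell_2=\psi\circ\Lambda_1 .
\]
By \eqref{order2}, $\psi$ is continuous on $\cH_{-1}$, and
\begin{equation}\label{P}
\psi(r_k)\to0\quad\text{for every sequence as in Lemma~\ref{lem:op}(iii) with }z=z_0 .
\end{equation}
Write $z_0=(x_0,t_0)$, and let $Z$ be the union of the axis and the lines $x=2^kx_0$, $k\in\mathbb Z$. It is a closed null set in $M$.

\smallskip\noindent\textit{First step: $\psi(r)=0$ if $r$ vanishes near $Z$.}
We have $\omega_0(r)=0$, so $E=I_0r\in\cH_0$ and $\psi(r)=\ell_1(E)$. Since $I_0$ integrates over the past along each line, $E$ is supported in a set $\{-t\le L_0|x|^2\}$.

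If $x_0=0$, then $\ell_j(H_j)\ge0$ for $j=1,2$, so $\ell_1(H_1)=0$. As $|E|\le C(H_1-H_1(z_0))$, we get $\ell_1(E)=0$.

If $x_0\ne0$, choose a smooth $\varphi(x)\ge0$ on $\R^{n-1}\setminus\{0\}$ with $\varphi(2x)=\varphi(x)$, which vanishes near $x_0$ and equals $1$ on the support of $E$. Let $\chi\ge0$ be a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $E_L=\varphi(x)\chi(-t/(L|x|^2))\in\cH_0$. For $L\ge L_0$ we have $|E|\le CE_L$, hence
\[
|\ell_1(E)|\le C\ell_1(E_L)=C\psi(\Lambda_0E_L).
\]
Moreover $|\Lambda_0E_L|\le C\varphi(x)L^{-1/2}|x|^{-1}\mathbf 1_{\{-t\le2L|x|^2\}}\le C/\rho$. So \eqref{P} applies as $L\to\infty$, and $\ell_1(E)=0$.

\smallskip\noindent\textit{Second step: $\psi$ is supported at $z_0$.}
Let $r$ vanish near $z_0$. Take cut-offs $\chi_k\in\cH_0$ equal to $1$ near $Z$ and tending to $0$ a.e. The first step and \eqref{P} give $\psi(r)=\psi(\chi_kr)\to0$. Therefore $\psi(r)=p(\pa)r(z_0)$ on $\cH_{-1}$, for some polynomial $p$.

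\smallskip\noindent\textit{Third step: $p=0$.}
Off the diagonal, $-\Lambda_1$ has the convolution kernel $K(x,s)=C s^{-(n+2)/2}e^{-|x|^2/(4s)}\mathbf 1_{s>0}$. So, on a punctured neighbourhood of $z_0$, the functional $\ell_2$ has the density $-(p(\pa)K)(z_0-z)+O(1)$; the bounded term comes from the other points of the orbit of $z$. By positivity this density is nonnegative, and its product with $|x-x_0|^2$ is integrable.

Suppose that $p\ne0$, and let $p_k$ be its part of highest parabolic degree $k$. Then $p_k(\pa)K\not\equiv0$ on $\{s>0\}$, because the $s$-derivatives of the Fourier transform $s^{-3/2}e^{-s|\xi|^2}$ are linearly independent. The integral of $|x|^2|p(\pa)K|$ over a dyadic parabolic shell of small radius $\tau$ is thus comparable to $\tau^{1-k}$. Summability forces $k=0$, so $p$ is a constant. For $E\in\cC(z_0)$ we have $\Lambda_1E(z_0)<0$ and $\ell_2(E)\ge0$, whence $p<0$. But then $\ell(H)=p\,\cA_0H(z_0)>0$, a contradiction.

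\smallskip\noindent\textit{Fourth step: small $\e>0$.}
Suppose that there are nonzero counterexamples $\ell^k$ at points $z_k\to z_0$, with $\e_k\to0$. Normalise them by $\sum_j\big(|\ell_j^k(\iota)|+|\ell_j^k(|\iota|^2)|\big)=1$. By \eqref{order2}, a subsequence converges weakly-$*$ in the dual of $C^2(M)^2$ to some $\ell\ne0$. We have $\ell(H)\le0$, and $\ell=0$ on $\cV_0$ by \eqref{approx}. If $E\in\cC(z_0)$, then $E-a_k\cdot\iota\in\cC(z_k)$ for suitable vectors $a_k\to0$. So $\ell_1,\ell_2$ are positive at $z_0$, which contradicts the case $\e=0$.
\end{proof}

From now on $\e>0$ is fixed so small that $J_\e$ exists and Lemma~\ref{lem:dual} holds. This defines $K_n$.

\begin{prop}\label{prop:f}
There are $m\ge1$, $a>0$ and smooth maps $f_1,f_2,\mu:M\to\R^m$ such that
\begin{itemize}
\item[(i)] $\Lambda_\e f_1+\Lambda_1f_2=0$;
\item[(ii)] for $j=1,2$ we have $dH_j=\mu\cdot df_j$ and, for all $z,z'\in M$,
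\[
H_j(z')-H_j(z)-\mu(z)\cdot\big(f_j(z')-f_j(z)\big)\ge a|\iota(z')-\iota(z)|^2;
\]
\item[(iii)] $f_1,f_2$ are embeddings, and the ranges of $df_1(z)$ and $df_2(z)$ meet only at $0$.
\end{itemize}
\end{prop}
\begin{proof}
Fix $z\in M$. The map $V\mapsto(dV_1(z),dV_2(z))$ sends $\cV_\e$ onto $(T_z^*M)^2$. Otherwise a nonzero pair of tangent vectors would annihilate $\cV_\e$. This pair and its opposite are both positive at $z$, and one of them contradicts Lemma~\ref{lem:dual}.

It follows that the convex cone $\cC(z)^2+\cV_\e$ is algebraically open in $\cH_0^2$. If it did not contain $H$, the Hahn--Banach theorem would give a functional $\ell\ne0$, nonnegative on the cone, with $\ell(H)\le0$. This again contradicts Lemma~\ref{lem:dual}. So $H-V\in\cC(z)^2$ for some $V\in\cV_\e$.

By the surjectivity and the stability of the cones, there is a smooth map $z'\mapsto V^{z'}$, from a neighbourhood of $z$ into a finite-dimensional subspace of $\cV_\e$, such that $H-V^{z'}\in\cC(z')^2$. The cones are convex, so a finite partition of unity gives such a map on all of $M$, with a uniform $a$. Enlarge its finite-dimensional target so that the surjectivity holds on it at every point of $M$. Let $(f_1^l,f_2^l)$, $1\le l\le m$, be a basis of this space, and let $\mu(z)$ be the coordinates of $V^z$.

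This gives (i) and (ii). The surjectivity says that $df_1(z)X_1+df_2(z)X_2=0$ only for $X_1=X_2=0$. Adding the inequality in (ii) to the one with $z,z'$ exchanged shows that $f_j$ is injective. Hence (iii) holds.
\end{proof}

\subsection{A singular solution with convex entropies}
Replace $(f_1,H_1)$ by $\e^{-1/2}(f_1,H_1)$. Then multiply all $f_j,H_j$ by a common small factor and translate the $f_j$, so that $f_j(M)\subset(0,1)^m$. Properties (ii) and (iii) persist. Let $U_j$ be the extension \eqref{ext} of $f_j$ with $d=d_j$. It takes values in a compact subset of $(0,1)^m$, and (i) becomes $d_1\pa_\nu U_1+d_2\pa_\nu U_2=0$. By the next lemma, which is of the same type as the extension lemma in \cite{MS}, $U=(U_1,U_2)$ satisfies \eqref{trans}.

\begin{lem}
There are smooth uniformly convex functions $h_j$ on $\R^m$ with $\nabla h_j\circ f_j=\mu$.
\end{lem}
\begin{proof}
Drop the index $j$ and extend $f,H,\mu$ smoothly a little beyond $\pa M$. For $u$ near $f(M)$, let $f(z(u))$ be the nearest point of the extended image, and set
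\[
h^0(u)=H(z(u))+\mu(z(u))\cdot\big(u-f(z(u))\big)+A\,|u-f(z(u))|^2 .
\]
By (ii), $\nabla h^0\circ f=\mu$ on $M$, and the tangential block of $D^2h^0$ is positive definite on $f(M)$. For large $A$ the whole Hessian is positive definite there. Hence, on a small compact neighbourhood $O$ of $f(M)$ and for some $a'>0$,
\[
h^0(u)\ge h^0(u')+\nabla h^0(u')\cdot(u-u')+a'|u-u'|^2\qquad(u,u'\in O).
\]
For nearby points this follows from the Hessian, and for the others from (ii) by continuity. The supremum $h^1(u)$ of the right side over $u'\in O$ is uniformly convex on $\R^m$ and equals $h^0$ on $O$. Take a cut-off $\chi$ equal to $1$ near $f(M)$ and supported in the interior of $O$. Mollifications $h^1_\tau$ are uniformly convex and converge to $h^1$ in $C^2$ on the support of $\chi$. So $h=\chi h^1+(1-\chi)h^1_\tau$ has the required properties for small $\tau$.
\end{proof}

\subsection{From convex entropies to mass action}
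For maps $\Phi_1,\Phi_2$ with symmetric positive definite derivatives, set
\[
\cF_\Phi(u)=\Big((\pa_tu_j-d_j\Delta u_j)_{j=1,2},\ \ d_1\pa_\nu u_1+d_2\pa_\nu u_2,\ \ \Phi_1(u_1)-\Phi_2(u_2)\Big),
\]
the last two entries being taken on the boundary. The linearisation $\cL$ of $\cF_\Phi$ is of the form \eqref{L}, with $S=\{(a,-a):a\in\R^m\}$ and diagonal blocks $B_j=D\Phi_j(u_j)$.

For $z=(x,t)$, let $[v]_{z,r}$ be the $C^{5/2}$ norm of $v(x+r\,\cdot\,,t+r^2\,\cdot\,)$ on the part of $B_{1/4}\times(-\frac1{16},\frac1{16})$ where it is defined. For data $Y=(Y_1,Y_2,Y_3)$, let $[Y]_{z,r}$ be the corresponding $C^{1/2}\times C^{3/2}\times C^{5/2}$ norm of $(r^2Y_1,rY_2,Y_3)$. We omit $r$ when $r=\rho(z)$. Put
\[
\delta^*v=v\circ\delta,\qquad\delta^*Y=(4Y_1,2Y_2,Y_3)\circ\delta .
\]
Let $\cX_\beta$ and $\cY_\beta$ be the Banach spaces of functions and data on $\cQ$ with these local regularities on which $\delta^*$ acts as multiplication by $2^\beta$. The following result is proved in Appendix~\ref{app}.

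\begin{prop}\label{prop:lin}
Let $B_1,B_2$ be smooth, $\delta$-invariant and symmetric positive definite on $\cQ$.
\begin{itemize}
\item[(i)] $\cL:\cX_0\to\cY_0$ is a Fredholm operator.
\item[(ii)] There are $b\in(0,1/2)$ and a linear solution operator $Y\mapsto v$ for $\cL v=Y$ on $\cQ$, defined on data supported in $\{\rho\le8\}$, such that $\sup_z\rho^{-b}[v]_z\le C\sup_z\rho^{-b}[Y]_z$.
\end{itemize}
\end{prop}

The linearisation at $U$ may have a cokernel. We remove it by varying the entropies.

\begin{lem}\label{lem:onto}
There are finitely many pairs $(\varphi_1^l,\varphi_2^l)\in C_c^\infty(\R^m)^2$ such that, with $h_j^p=h_j+\sum_lp_l\varphi_j^l$, the map $(u,p)\mapsto\cF_{\nabla h^p}(u)\in\cY_0$, $u\in\cX_0$, has a surjective derivative at $(U,0)$.
\end{lem}
\begin{proof}
Let $\mathcal R$ be the sum of $\cL\cX_0$ and the space of all data $(0,0,\nabla\varphi_1(f_1)-\nabla\varphi_2(f_2))$. By Proposition~\ref{prop:lin}(i), $\mathcal R$ is closed, and finitely many pairs suffice to generate it over $\cL\cX_0$. We show that $\mathcal R=\cY_0$.

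Let $Y\in\cY_0$ be smooth. The Dirichlet heat kernel of the half-space is $O(\rho^{-n-1})$ at infinity in the source variable, and $Y_1=O(\rho^{-2})$. So it gives a smooth element of $\cX_0$ solving the bulk equations. By $J_\e$ and \eqref{ext} we can also match the flux. We are left with $Y=(0,0,Y_3)$, where $Y_3:M\to\R^m$ is smooth. By Proposition~\ref{prop:f}(iii), the normal spaces of $f_1$ and $f_2$ at each point together span $\R^m$. Thus $Y_3=\xi_1-\xi_2$ with $\xi_j$ smooth and normal to $f_j$. The function $\varphi_j(u)=\xi_j(z(u))\cdot(u-f_j(z(u)))$, cut off away from $f_j(M)$, has $\nabla\varphi_j(f_j)=\xi_j$. So $Y\in\mathcal R$.

A general $Y$ is a locally uniform limit of smooth data that are bounded in $\cY_0$. By the open mapping theorem these have bounded preimages, and we conclude by the Arzel\`a--Ascoli theorem.
\end{proof}

We now define the network. For an integer $k$, let $\Gamma=\{0,\frac1k,\dots,1\}^m$. The species are $A_{j,\gamma}$, with $j=1,2$ and $\gamma\in\Gamma$, and $A_{j,\gamma}$ has diffusivity $d_j$. It can be thought of as a carrier of type $j$ holding $k\gamma_l$ ligands of each type $l$. The reactions transfer one ligand:
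\begin{equation}\label{net}
A_{1,\gamma+e_l/k}+A_{2,\gamma'}\ \rightleftharpoons\ A_{1,\gamma}+A_{2,\gamma'+e_l/k},
\end{equation}
whenever all four indices lie in $\Gamma$. A vector is orthogonal to these reactions exactly when, for each $l$, all its increments in the direction $e_l$ coincide. Hence
\begin{equation}\label{Sperp}
S^\perp=\big\{(a_j+\gamma\cdot\xi)_{j,\gamma}:\ a_1,a_2\in\R,\ \xi\in\R^m\big\}.
\end{equation}
Keeping only a basis of the reactions does not change \eqref{BC}. For $L>0$ and $\mu\in\R^m$, set
\[
c^*_{j,\gamma}=e^{-Lh_j^p(\gamma)},\qquad
\pi_{j,\gamma}(\mu)=\frac{c^*_{j,\gamma}e^{L\gamma\cdot\mu}}{\sum_{\gamma'}c^*_{j,\gamma'}e^{L\gamma'\cdot\mu}},\qquad
\Theta_j(\mu)=\sum_\gamma\gamma\,\pi_{j,\gamma}(\mu).
\]
By \eqref{Sperp}, $\pi(\mu)\in\cE$ for every $\mu$. The map $\Theta_j$ is the gradient of $L^{-1}\log\sum_\gamma c^*_{j,\gamma}e^{L\gamma\cdot\mu}$. This function has a positive definite Hessian, and it is coercive after subtracting $u\cdot\mu$, for any $u\in(0,1)^m$. So $\Theta_j$ is a diffeomorphism of $\R^m$ onto $(0,1)^m$. From now on $\Phi_j:=\Theta_j^{-1}$.

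\begin{prop}\label{prop:profile}
For suitable $L,k,p$, the equation $\cF_\Phi(\tilde U)=0$ has a smooth solution $\tilde U\in\cX_0$ with values in $(0,1)^{2m}$, such that the trace of $\tilde U_1$ is an immersion of $M$.
\end{prop}
\begin{proof}
We take $p$ small, so that $h_j^p$ is uniformly convex. As $k\to\infty$, the Riemann sums defining $\Theta_j$ converge, locally in $(\mu,p)$ and with all derivatives, to the mean of the probability density proportional to $e^{L(u\cdot\mu-h_j^p(u))}$ on $[0,1]^m$.

Let $u_0=(\nabla h_j^p)^{-1}(\mu)$ range in a compact subset of $(0,1)^m$. We apply Laplace's method. The region outside a neighbourhood of $u_0$ contributes an exponentially small amount, with all derivatives. Inside, the substitution $u=u_0+w/\sqrt L$ gives a density proportional to $e^{-\Xi}$, where
\[
\Xi=\int_0^1(1-\tau)\,D^2h_j^p\big(u_0+\tau w/\sqrt L\big)[w,w]\,d\tau\ge C^{-1}|w|^2
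\]
and all derivatives of $\Xi$ in $(\mu,p)$ are $O(|w|^2)$. So the mean is $u_0+O(L^{-1/2})$, with all derivatives.

Taking first $L$ and then $k$ large, and inverting, we make $\Phi_j$ as close as we wish to $\nabla h_j^p$, with any fixed number of derivatives in $(u,p)$, on compact subsets of the cube. Thus $\tilde\cF(u,p):=\cF_\Phi(u)$ is as close as we wish, in $C^1$ near $(U,0)$, to the map of Lemma~\ref{lem:onto}. The derivative of the latter at $(U,0)$ is surjective and Fredholm, so it has a bounded right inverse $\mathcal T$. Then $Y\mapsto Y-\tilde\cF((U,0)+\mathcal TY)$ is a contraction of an arbitrarily small ball of $\cY_0$. Its fixed point gives a solution $(\tilde U,p)$ close to $(U,0)$. This solution is smooth, and the trace of $\tilde U_1$ is $C^1$-close to $f_1$.
\end{proof}

The network is now fixed. It depends only on $n$ and $\e$.

\subsection{End of the proof of blow-up}
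\begin{proof}[End of the proof of Theorem~\ref{thm:blow}]
We place $x_0$ at the origin and work on $\Omega_R\times[-1,0]$, where $\Omega_R$ is a dilation of $\Omega$ by a large factor proportional to $R$. We use boundary normal coordinates on $\{|x|\le3R\}$. In them $\pa_\nu=-\pa_{x_n}$, and the Laplacian is
\begin{equation}\label{curv}
\Delta+O(|x|/R)\nabla^2+O(1/R)\nabla,
\end{equation}
with coefficients varying on the scale $R$. Let $\chi_r=\chi(|x|/r)$, where $0\le\chi\le1$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $\hat\rho=\min(\rho,1)$, extended by $1$ outside the chart. For functions and for data we use the norm
\[
\|\cdot\|=\sup_z\hat\rho(z)^{-b}[\,\cdot\,]_{z,\hat\rho(z)},
\]
with $b$ given by Proposition~\ref{prop:lin} for $B_j=D\Phi_j(\tilde U_j)$. In the first three steps, constants do not depend on $R$.

\smallskip\noindent\textit{First step: an approximate solution.}
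Put $u_j^R=\Theta_j(\chi_R\Phi_j(\tilde U_j))$. These functions take values in a fixed compact subset of the cube, coincide with $\tilde U_j$ for $|x|\le R$, and satisfy $\Phi_1(u_1^R)=\Phi_2(u_2^R)$ on the boundary. Derivatives of $\tilde U$ of parabolic order $l$ are $O(\rho^{-l})$. With \eqref{curv}, this gives $\|\cF_\Phi(u^R)\|\le C/R$.

\smallskip\noindent\textit{Second step: a right inverse.}
Let $\cL_R$ be the linearisation at $u^R$, and let $\|Y\|<\infty$. We extend data linearly and boundedly to $t<-1$, so that they vanish for $t\le-3/2$. Replace the coefficients $B_j$ of $\cL_R$ by $(1-\chi_{1/2})B_j+\chi_{1/2}I$, which are uniformly smooth. By (L2), the modified problem with data $(1-\chi_2)Y$ has a solution $v^0$ whose $C^{5/2}$ norm is at most $C\|Y\|$. Put $v^1=(1-\chi_1)v^0$. Then $Y'=Y-\cL_Rv^1$ is supported in $\{|x|\le4\}$, and $\|v^1\|+\|Y'\|\le C\|Y\|$.

Let $w$ be the half-space solution for the extended data $Y'$, given by Proposition~\ref{prop:lin}(ii), and put $v^2=\chi_{R/2}w$. Since $[w]_z\le C\rho^b\|Y\|$, we have
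\[
\|v^2\|\le CR^b\|Y\|,\qquad\|\cL_R(v^1+v^2)-Y\|\le CR^{b-1}\|Y\| .
\]
Indeed, $u^R=\tilde U$ on the support of $v^2$, so the only errors come from \eqref{curv} and from derivatives of $\chi_{R/2}$. For large $R$, a Neumann series gives a right inverse $\mathcal T_R$ of $\cL_R$ of norm at most $CR^b$.

\smallskip\noindent\textit{Third step: an exact solution.}
Write $\cF_\Phi(u^R+v)=\cF_\Phi(u^R)+\cL_Rv+\mathcal N(v)$. For small $v,v'$ we have $\|\mathcal N(v)-\mathcal N(v')\|\le C(\|v\|+\|v'\|)\|v-v'\|$. On a ball of radius $C'/R$, the map
\[
Y\mapsto-\cF_\Phi(u^R)-\mathcal N(\mathcal T_RY)
\]
has Lipschitz constant $O(R^{2b-1})$. As $b<1/2$, it has a fixed point for large $R$. We obtain a solution $u=u^R+v$ of $\cF_\Phi(u)=0$, with values in a compact subset of $(0,1)^{2m}$. It is smooth for $t>-1$ away from the origin, and near the origin
\begin{equation}\label{close}
|u-\tilde U|+\rho\,|\nabla(u-\tilde U)|\le C\rho^b .
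\end{equation}

\smallskip\noindent\textit{Fourth step: the concentrations.}
Let $c_{j,\gamma}$ solve $\pa_tc_{j,\gamma}=d_j\Delta c_{j,\gamma}$ in $\Omega_R\times(-1,0)$, with initial and boundary values $\pi_{j,\gamma}(\Phi_j(u_j))$. The maximum principle gives $C^{-1}\le c_{j,\gamma}\le1$. Uniqueness for the Dirichlet problem gives
\begin{equation}\label{moments}
\sum_\gamma c_{j,\gamma}=1,\qquad\sum_\gamma\gamma\,c_{j,\gamma}=u_j .
\end{equation}
On the boundary $\Phi_1(u_1)=\Phi_2(u_2)$, so $c\in\cE$. By \eqref{moments},
\[
\sum_{j,\gamma}(a_j+\gamma\cdot\xi)\,d_j\pa_\nu c_{j,\gamma}=\xi\cdot(d_1\pa_\nu u_1+d_2\pa_\nu u_2)=0 .
\]
In view of \eqref{Sperp}, $c$ satisfies \eqref{BC} for the network \eqref{net}.

By Schauder estimates, $c$ is smooth on $\bar\Omega_R\times(-1,0]$ away from the origin, and $|\nabla c|\le C/\hat\rho$. The trace of $\tilde U_1$ is a $\delta$-invariant immersion. So $|\nabla\tilde U_1(0,t)|\ge C^{-1}|t|^{-1/2}$, and $\tilde U_1(x,0)$ has no limit as $x\to0$. By \eqref{close} and \eqref{moments}, $c$ has the same two properties, the first for $t$ close to $0$. We start from such a time and undo the dilation. By uniqueness the result is the maximal strong solution, and it has all the stated properties.
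\end{proof}

\section{Concluding remarks and discussion}\label{sec:disc}
At finite rates, global strong solutions of bulk-surface systems are known under structural and growth conditions on the reactions \cite{BKMS,AB3,MT}. Renormalised solutions exist for general entropy dissipating interface conditions \cite{HT}. The infinite rate limit has been justified for one bulk and one surface species in \cite{HTT}, where the limit is a scalar equation. None of these results covers \eqref{BC}.

Closeness of the diffusivities is a classical hypothesis for reactions in the bulk, see for instance \cite{CDF}. There it comes from maximal regularity, and the admissible ratio depends on the order of the reactions. In Theorem~\ref{thm:global} it does not, because \eqref{D} is a sum of nonnegative terms and Hopf's lemma is applied to each of them separately.

Blow-up is known for reaction-diffusion systems with dissipation of mass \cite{PS}, and loss of continuity is known for quasilinear parabolic systems \cite{SJ,Mooney}. In Theorem~\ref{thm:blow} the equations in the bulk are uncoupled heat equations, and the only nonlinearity is the law of mass action. The example also shows that upper and lower bounds on the concentrations are not a continuation criterion. Continuity together with positivity is one, by Section~\ref{sec:end1}.

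Several questions remain. We have not computed $\kappa_n$ or $K_n$, and the network of Theorem~\ref{thm:blow} is not explicit. For the single reaction $A_1+A_2\rightleftharpoons A_3$ with $n\ge2$, we obtain global solutions only for ratios up to $\kappa_n$. Finally, the general model of \cite{AB2} also allows reactions in the bulk. Theorem~\ref{thm:blow} is a counterexample within that class, but Theorem~\ref{thm:global} does not treat such reactions.

\appendix
\section{Proof of Proposition \ref{prop:lin}}\label{app}
\begin{proof}
We use the Fourier--Laplace transform for periodic ends, as in \cite{Taubes}. For $\beta\in\mathbb C$, denote by $\cL_\beta$ the operator $\cL:\cX_\beta\to\cY_\beta$. After conjugation by $\rho^\beta$, these operators form a holomorphic family between fixed spaces. By (L1) and the compactness of $\cQ/\delta^{\mathbb Z}$, each has closed range and finite-dimensional kernel. Their index therefore does not change when we deform $\beta$ to $-1$, $d_1$ to $1$ and $B_1,B_2$ to $I$.

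The deformed problem splits into a Neumann problem for $v_1+v_2$ and a Dirichlet problem for $v_1-v_2$. The data are of size $(\rho^{-3},\rho^{-2},\rho^{-1})$. Since $n\ge2$, the half-space heat potentials converge and provide a solution. It is unique by the maximum principle, as $v\to0$ uniformly when $t\to-\infty$. So every $\cL_\beta$ is Fredholm of index zero, which proves (i).

Next let $\cL_\beta v=0$, with $\beta<-n/2$ real. We may assume $v$ real. The energy $e(t)=\sum_j\int v_j\cdot B_jv_j\,dx$ is at most $C|t|^{\beta+n/2}$. In its derivative the boundary terms cancel, because $B_1v_1=B_2v_2$ and the fluxes add up to zero. As $|\pa_tB_j|+|\nabla B_j|^2\le C/|t|$, we get $e'\le C_1e/|t|$, with $C_1$ independent of $\beta$. So $|t|^{C_1}e(t)$ is nonincreasing. If $\beta<-n/2-C_1$, it tends to $0$ as $t\to-\infty$, and then $v=0$.

By the analytic Fredholm theorem, $\cL_\beta$ is invertible outside a discrete set. This set has period $2\pi i/\log2$, so it misses some strip $b_1\le\operatorname{Re}\beta\le b_2$ with $0<b_1<b_2<1/2$. For $Y$ supported in $\{1\le\rho\le4\}$ and $b'\in[b_1,b_2]$, set
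\[
\hat Y(\beta)=\sum_{k\in\mathbb Z}2^{-k\beta}(\delta^*)^kY\in\cY_\beta,\qquad
v=\frac{\log2}{2\pi}\int_0^{2\pi/\log2}\cL_{b'+i\tau}^{-1}\hat Y(b'+i\tau)\,d\tau .
\]
Then $\cL v=Y$. By Cauchy's theorem and periodicity, $v$ does not depend on $b'$. Hence
\[
[v]_z\le C\min(\rho^{b_1},\rho^{b_2})\,\sup_{z'}[Y]_{z'} .
\]
Fix $b\in(b_1,b_2)$. We split general data by a dyadic partition of unity in $\rho$, rescale each piece to $\{1\le\rho\le4\}$, and add the real parts of the solutions. Since
\[
\sum_{k\in\mathbb Z}2^{kb}\min\big((2^{-k}\rho)^{b_1},(2^{-k}\rho)^{b_2}\big)\le C\rho^b,
\]
this proves (ii).
\end{proof}

\end{document}
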